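\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathsf D}
\newcommand{\Dw}{\mathsf D_{\mathrm{wt}}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\opp}{\operatorname{op}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Cartan determinants of complete intersections]
{Cartan determinants of noncommutative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

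\begin{abstract}
The Cartan determinant conjecture predicts that the Euler form of a
finite dimensional algebra of finite global dimension has determinant
one.  The same has been asked for Differential Graded Algebras.

This paper proves it for proper Differential Graded Algebras presented
by generators and relations of arbitrary degrees, by showing that they
have full exceptional collections.  The general conjecture is not
settled; it is restated as an identity between two quivers.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

\noindent
Let $k$ be an algebraically closed field of any characteristic.  A
Differential Graded Algebra (DGA) $A$ over $k$ is proper if its total
cohomology is finite dimensional.  The category $\Perf(A)$ of compact
objects in its derived category $\D(A)$ then carries the Euler form
\[
  \chi(X,Y) = \sum_m (-1)^m \dim_k \Hom(X,\Sigma^m Y).
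\]
For an ordinary algebra, the matrix of $\chi$ on the indecomposable
projective modules is the Cartan matrix.

Eilenberg showed in \cite{Eilenberg} that finite global dimension
forces its determinant to be $\pm 1$, and the Cartan determinant
conjecture says that $-1$ never occurs.  Liu, Shen, and Zhang asked in
\cite[sec.\ 1]{LSZ} whether the determinant is $1$ for smooth finite
dimensional DGAs, and whether it is positive on the numerical
Grothendieck group of any smooth and proper DGA.

Theorem \ref{thm:main} answers both questions affirmatively for
noncommutative complete intersections.  These are the DGAs obtained
from a graded path algebra by freely adjoining one arrow $r$ with
$dr = f$ for each of finitely many relations $f$.  In fact more is
true: If such a DGA is proper, then
\[
  \Perf(A) \; \mbox{ has a full exceptional collection.}
\]
The degrees are unrestricted, and the relations may be redundant, may
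mix paths of different lengths, and may have constant terms.

This falls short of the Cartan determinant conjecture itself.  For an
arbitrary algebra of finite global dimension, theorem \ref{thm:main2}
only constructs two quivers, with matrices $U$ and $W$, for which the
conjecture becomes the equation $\det(1-U) = \det(1-W)$.

The results relate to earlier work as follows.

First, the closest result is Zacharia's proof of the conjecture in
global dimension two, \cite{Zacharia}, along with Dlab and Ringel's
theorem that algebras of global dimension two are quasi-hereditary,
\cite{DlabRingel}.  The plan of removing one simple module at a time
is Zacharia's.  He selects that module by the Loewy lengths of the
projectives.  A complete intersection can have homology beyond the
algebra which it presents, and here the selection uses the highest
such homology.

Secondly, the conjecture is known for positively graded algebras by
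Wilson, \cite{Wilson}, and for representation-finite algebras by
Enomoto, \cite{Enomoto}, and Chen and Guo, \cite{ChenGuo}.  These
proofs end with a positive grading.  The gradings below have no
positivity.

Finally, \cite{LSZ} proves positivity for smooth projective varieties
which have odd dimension or satisfy the numerical Hodge standard
conjecture.  Theorem \ref{thm:main} needs no geometric hypothesis.

Section \ref{sec:weights} introduces a second grading which makes up
for the lack of control over degrees.  Section \ref{sec:Zacharia}
carries out the induction.  Section \ref{sec:determinants} proves the
two theorems.

\section{Weights}
\label{sec:weights}

\begin{Definition}
A weighted DGA is a DGA with a decomposition
$A = \bigoplus_{w \in \BZ} A_w$ into subcomplexes such that
$A_v A_w \subseteq A_{v+w}$.  Weighted left DG modules are defined
likewise, and their derived category is denoted $\Dw(A)$.

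An element of weight $w$ and cohomological degree $i$ is said to have
level $w-i$, and the homology in level $\ell$ is
\[
  \H_{\ell}(X) = \bigoplus_w \H^{w-\ell}(X_w).
\]
Raising all weights and degrees by $v$ gives a module $X\{v\}$ with
$X\{v\}_w = \Sigma^{-v} X_{w-v}$; this does not affect levels.  Set
\[
  [X,Y]^m = \bigoplus_v \Hom_{\Dw(A)}(X,\Sigma^m Y\{v\}),
  \quad
  [X,Y]^* = \bigoplus_m \, [X,Y]^m.
\]
In particular, $[A,Y]^m \cong \H_{-m}(Y)$.
\hfill $\Box$
\end{Definition}

\begin{Remark}
\label{rmk:forget}
Let $F : \Dw(A) \rightarrow \D(A)$ forget weights.  If $X$ is in the
thick subcategory generated by the $A\{v\}$, then $F$ induces a
bijection
\[
  [X,Y]^* \longrightarrow \bigoplus_m \Hom_{\D(A)}(FX,\Sigma^m FY).
\]
Indeed, for $X = A\{v\}$ both sides are the total cohomology of $Y$,
and the assertion is inherited by suspensions, cones, and direct
summands.
\hfill $\Box$
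\end{Remark}

\begin{Setup}
\label{set:A}
Until the end of section \ref{sec:Zacharia}, let $A$ be a proper
weighted DGA with no elements of negative level.  Then
$\Lambda = \H_0(A)$ is a finite dimensional graded algebra and a
quotient of $A$.

The differential lowers levels by one, so truncation by level behaves
like the usual truncation over a non-positive DGA.  It gives a
t-structure on $\Dw(A)$ whose heart is the category of graded
$\Lambda$-modules.  The finite dimensional objects of the heart will
simply be called modules.  Short exact sequences of modules correspond
to morphisms $M \rightarrow \Sigma N$, and $[M,N]^m = 0$ for $m < 0$.

The radical of $\Lambda$ is homogeneous, and its simple and
indecomposable projective modules have gradings which are unique up to
shift and isomorphism, see \cite{GordonGreen}.  So there are direct
summands $P_1, \ldots, P_n$ of $A$ in $\Dw(A)$ such that the
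$\H_0(P_i)$ are projective covers of the simple modules
$S_1, \ldots, S_n$, and
\[
  [P_i,S_j]^m =
  \begin{cases}
    k & \mbox{for } i = j \mbox{ and } m = 0, \\
    0 & \mbox{otherwise.}
  \end{cases}
\]

Let $\cP$ consist of the finite direct sums of objects $P_i\{v\}$.
For $P$ in $\cP$, morphisms $P \rightarrow X$ correspond bijectively
to graded homomorphisms $\H_0(P) \rightarrow \H_0(X)$.  A morphism in
$\cP$ will be called radical if its effect on $\H_0$ has image in the
radical.  Since the radical of $\Lambda$ is nilpotent, every
sufficiently long composition of radical morphisms is zero.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:resolution}
Let $M$ be a module with $[M,S_i]^m = 0$ for each $i$ and each $m > 2$.
Then there are distinguished triangles
\[
  X \longrightarrow Q_0 \longrightarrow M \longrightarrow,
  \qquad
  Q_2 \stackrel{f}{\longrightarrow} Q_1 \longrightarrow X \longrightarrow
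\]
where each $Q_m$ is in $\cP$ and $f$ is radical.  The number of direct
summands of $Q_m$ which are shifts of $P_i$ is $\dim_k [M,S_i]^m$.
\end{Lemma}

\begin{proof}
Set $X_0 = M$, and suppose that $X_m$ has finite dimensional homology,
none of it in negative levels.  A projective cover of $\H_0(X_m)$
gives a distinguished triangle
\[
  X_{m+1} \longrightarrow Q_m \longrightarrow X_m \longrightarrow
\]
with $Q_m$ in $\cP$, and $X_{m+1}$ has the same two properties.  The
map $[X_m,S_i]^0 \rightarrow [Q_m,S_i]^0$ is bijective, so
$[X_{m+1},S_i]^r \cong [X_m,S_i]^{r+1}$ for $r \geq 0$.  Hence
$[Q_m,S_i]^0 \cong [M,S_i]^m$, which gives the multiplicities.

It also follows that $[X_3,S_i]^r = 0$ for all $i$ and all $r \geq 0$.
If $X_3$ were non-zero with lowest homology in level $r$, then a
simple quotient of that homology would contradict this.  So $X_3 = 0$
and $X_2 \cong Q_2$, and $X = X_1$ can be used.  The image of
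$\H_0(f)$ is the kernel of a projective cover, so $f$ is radical.
\end{proof}

\section{Zacharia's induction}
\label{sec:Zacharia}

\begin{Setup}
\label{set:two}
In addition to setup \ref{set:A}, suppose that $[S_i,S_j]^m = 0$ for
all $i$, $j$, and $m > 2$.  By induction on length, $[M,N]^m = 0$ for
$m > 2$ whenever $M$ and $N$ are modules.
\hfill $\Box$
\end{Setup}

\begin{Definition}
\label{dfn:stage}
A stage consists of a set $Z \subseteq \{1, \ldots, n\}$ and a module
$M_i$ for each $i$ in $Z$, satisfying
\begin{enumerate}

  \item  There is a surjection $M_i \rightarrow S_i$, and each
         composition factor of its kernel is a shift of some $S_l$
         with $l \notin Z$.

\smallskip

  \item  $[M_i,S_l]^* = 0$ for $l \notin Z$.

\end{enumerate}
\hfill $\Box$
\end{Definition}

\begin{Remark}
\label{rmk:stage}
The two conditions have the following consequences.
\begin{enumerate}

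  \item  The top of $M_i$ is $S_i$.

\smallskip

  \item  If $N$ has a finite filtration whose quotients are shifts of
         the $M_i$, then $[N,M_j]^* \rightarrow [N,S_j]^*$ is
         bijective for each $j$ in $Z$.

\end{enumerate}
\hfill $\Box$
\end{Remark}

\begin{Lemma}
\label{lem:vertex}
At a stage with $Z \neq \emptyset$, there is a $j$ in $Z$ such that
$[M_i,S_j]^2 = 0$ for each $i$ in $Z$.
\end{Lemma}

\begin{proof}
Let $\cP_Z$ consist of the finite direct sums of shifts of the $P_l$
with $l$ in $Z$, and let $h \geq 0$ be the highest level in which an
object of $\cP_Z$ has non-zero homology.

Apply lemma \ref{lem:resolution} to $M_i$.  The objects $Q_m$ are in
$\cP_Z$ by definition \ref{dfn:stage}(2).  The exact sequence
\[
  \H_{h+2}(M_i) \longrightarrow \H_{h+1}(X) \longrightarrow \H_{h+1}(Q_0)
\]
gives $\H_{h+1}(X) = 0$, so $\H_h(f) : \H_h(Q_2) \rightarrow \H_h(Q_1)$
is injective.

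Suppose that the lemma fails.  Then for each $j$ in $Z$, a shift of
$P_j$ is a direct summand of the object $Q_2$ belonging to some $M_i$.
By restricting the morphisms $f$, shifting, and taking direct sums,
each object of $\cP_Z$ acquires a radical morphism to another object
of $\cP_Z$ which is injective on $\H_h$.  Such morphisms can be
composed indefinitely.  A long composition is both zero and injective
on $\H_h$, so $\H_h$ vanishes on $\cP_Z$, contrary to the choice of
$h$.
\end{proof}

\begin{Lemma}
\label{lem:noloop}
For $j$ as in lemma \ref{lem:vertex},
\[
  [M_j,M_j]^* \cong [M_j,S_j]^* = [M_j,S_j]^0 = k.
\]
\end{Lemma}

\begin{proof}
By remark \ref{rmk:stage} and the choice of $j$, it only remains to
see that $e = \dim_k [M_j,S_j]^1$ is zero.  Suppose $e \geq 1$.

Let $N$ be a module with top $S_j$ and with a filtration by $r$ shifts
of $M_j$.  Then $[N,S_j]^m = 0$ for $m \neq 0,1$, and additivity gives
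\[
  1 - \dim_k [N,S_j]^1 = r(1-e) \leq 0.
\]
So $[N,M_j]^1 \cong [N,S_j]^1$ is non-zero.  A non-zero homogeneous
element defines a short exact sequence
\[
  0 \longrightarrow M_j\{v\} \longrightarrow N' \longrightarrow N
  \longrightarrow 0
\]
whose connecting map $[M_j\{v\},S_j]^0 \rightarrow [N,S_j]^1$ is
non-zero, hence injective.  It follows that $[N',S_j]^0 = k$, and
clearly $[N',S_l]^0 = 0$ for $l \neq j$, so $N'$ again has top $S_j$.

Starting with $N = M_j$, this produces arbitrarily long quotients of
the finite dimensional module $\H_0(P_j)$, which is absurd.
\end{proof}

\begin{Proposition}
\label{pro:collection}
Under setup \ref{set:two}, there are modules $E_1, \ldots, E_n$ such
that
\[
  [E_t,E_t]^* = k, \qquad [E_u,E_t]^* = 0 \; \mbox{ for } \; t < u,
\]
and such that the $E_t\{v\}$ generate the same thick subcategory of
$\Dw(A)$ as the $A\{v\}$.
\end{Proposition}

\begin{proof}
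The first stage is $Z = \{1, \ldots, n\}$ with $M_i = S_i$.  Given the
$t$'th stage, choose $j = j_t$ by lemma \ref{lem:vertex} and set
$E_t = M_j$.  Lemma \ref{lem:noloop} says $[E_t,E_t]^* = k$.

For $i$ in $Z' = Z \setminus \{j\}$, a homogeneous basis of
$[M_i,M_j]^1 \cong [M_i,S_j]^1$ defines a short exact sequence
\[
  0 \longrightarrow L_i \longrightarrow M'_i \longrightarrow M_i
  \longrightarrow 0
\]
where $L_i$ is a finite direct sum of shifts of $M_j$, and where the
connecting map
\[
  [L_i,S_j]^0 \longrightarrow [M_i,S_j]^1
\]
is bijective.  The source is all of $[L_i,S_j]^*$ by lemma
\ref{lem:noloop}.  The target is all of $[M_i,S_j]^*$ by remark
\ref{rmk:stage}(1) and lemma \ref{lem:vertex}.  Hence
$[M'_i,S_j]^* = 0$.  The remaining requirements of definition
\ref{dfn:stage} are inherited from $M_i$ and $M_j$, so $Z'$ and the
$M'_i$ form the next stage.

The composition factors of $E_t$ are shifts of
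$S_{j_1}, \ldots, S_{j_t}$, the last one occurring exactly once.  For
$t < u$, definition \ref{dfn:stage}(2) at the $u$'th stage therefore
gives $[E_u,E_t]^* = 0$.

By induction on $t$, the thick subcategory generated by the $E_t\{v\}$
contains every simple module.  By truncation it contains every object
with finite dimensional homology, including the $A\{v\}$.  The
opposite inclusion holds by lemma \ref{lem:resolution}.
\end{proof}

\section{Cartan determinants}
\label{sec:determinants}

Recall that objects $E_1, \ldots, E_n$ form a full exceptional
collection in $\Perf(A)$ if they generate it, if
$\bigoplus_m \Hom(E_t,\Sigma^m E_t) = k$, and if
$\bigoplus_m \Hom(E_u,\Sigma^m E_t) = 0$ for $t < u$.

\begin{Definition}
\label{dfn:ci}
A noncommutative complete intersection is a DGA $A$ whose underlying
graded algebra is the path algebra of a finite $\BZ$-graded quiver,
with the arrows divided into two sets $V_0$ and $V_1$ such that
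\begin{enumerate}

  \item  $dx = 0$ for $x$ in $V_0$.

\smallskip

  \item  For $r$ in $V_1$, the element $dr$ is a linear combination of
         paths in $V_0$ parallel to $r$, where paths of length zero
         are permitted.

\end{enumerate}
The vertex idempotents are cycles of degree zero.  The algebra
presented by $A$ is $\Lambda = kV_0/(dr \mid r \in V_1)$.
\hfill $\Box$
\end{Definition}

This is the complex of Golod and Shafarevich,
\cite{GolodShafarevich}, with several vertices and arbitrary degrees.
The name comes from \cite{EtingofGinzburg}, but in contrast to that
paper, $A \rightarrow \Lambda$ is not assumed to be a
quasi-isomorphism.

\begin{Theorem}
\label{thm:main}
Let $A$ be a proper noncommutative complete intersection, and let $n$
be the number of simple modules over the algebra which it presents.
\begin{enumerate}

  \item  $\Perf(A)$ has a full exceptional collection of length $n$.

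\smallskip

  \item  The Grothendieck group of $\Perf(A)$ is free of rank $n$, and
         the Euler form has determinant $1$.

\end{enumerate}
\end{Theorem}

\begin{proof}
Give an arrow in $V_0$ weight equal to its degree, and an arrow in
$V_1$ weight equal to its degree plus one.  The differential preserves
weights, and the level of a path is the number of its arrows which are
in $V_1$.  So setup \ref{set:A} applies, and $\H_0(A) = \Lambda$.

To verify setup \ref{set:two}, let $K$ be the span of the vertex
idempotents, let $M$ be a module, and let $\Omega$ be the kernel of
the multiplication map $A \otimes_K M \rightarrow M$.  Since $A$ is a
path algebra, the underlying graded module of $\Omega$ is a direct sum
of shifted vertex projectives with generators
\[
  a \otimes y - 1 \otimes ay,
\]
where $a$ is an arrow and $y$ runs through a homogeneous basis of the
part of $M$ on which $a$ acts.

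The generators with $a$ in $V_0$ are cycles of level zero.  They
generate a DG submodule $\Omega'$ which lies in $\cP$ and contains all
elements of level zero in $\Omega$.  The generators with $a$ in $V_1$
have level one, so their differentials are in $\Omega'$, and hence
$\Omega/\Omega'$ lies in $\Sigma \cP$.  As $A \otimes_K M$ is in
$\cP$, the module $M$ is an iterated extension of objects of $\cP$,
$\Sigma \cP$, and $\Sigma^2 \cP$.  This implies $[M,S_j]^m = 0$ for
$m > 2$.

Proposition \ref{pro:collection} and remark \ref{rmk:forget} now show
that $FE_1, \ldots, FE_n$ is an exceptional collection which generates
$\Perf(A)$ as a thick subcategory.  The triangulated subcategory
generated by an exceptional collection is admissible, hence thick, so
(1) holds.

The classes of the $FE_t$ generate the Grothendieck group, and the
matrix of $\chi$ on these classes is unitriangular.  So they form a
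basis, and (2) follows.
\end{proof}

\begin{Remark}
The proof is effective: The objects of the collection are finite
dimensional graded $\Lambda$-modules, obtained from the simple ones by
the universal extensions in the proof of proposition
\ref{pro:collection}.

The theorem also restricts which categories can be presented by
generators and relations alone.  If $A$ is a proper DGA and $\Perf(A)$
is a phantom, that is, a non-zero category with zero Grothendieck
group, then $\Perf(A)$ is not equivalent to the perfect derived
category of any noncommutative complete intersection.
\hfill $\Box$
\end{Remark}

\begin{Example}
Part (1) of theorem \ref{thm:main} fails as soon as a third set of
arrows is allowed.  This is shown by an algebra which appears in
\cite{Kuznetsov}.

Take two vertices and arrows $a, c : 1 \rightarrow 2$ and
$b : 2 \rightarrow 1$ of degree zero, composed from left to right.
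Adjoin arrows $r$, $s$, $t$ with
\[
  dr = ab, \quad ds = bc, \quad dt = rc - as.
\]
The result is the minimal model of the eight dimensional quadratic
monomial algebra with relations $ab = bc = 0$.  Counting vertices and
arrows with signs shows that an object with dimension vector
$(x_1,x_2)$ has
\[
  \chi = (x_1^2 + x_2^2) - 3x_1x_2 + (x_1^2 + x_2^2) - x_1x_2
       = 2(x_1 - x_2)^2
\]
when paired with itself.  This is even, so there are no exceptional
objects.  The Cartan determinant is nevertheless
$2 \cdot 2 - 3 \cdot 1 = 1$.
\hfill $\Box$
\end{Example}

The example shows that an arbitrary algebra of finite global dimension
is beyond the induction of section \ref{sec:Zacharia}.  The rest of
the paper relates such an algebra to a quiver without relations, by
adjoining a universal splitting in the manner of Bergman,
\cite{Bergman}.

\begin{Definition}
Let $\Gamma = K \oplus J$ be a basic finite dimensional algebra with
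radical $J$, where $K = ke_1 \times \cdots \times ke_n$.  From now on,
$S_1, \ldots, S_n$ denote its simple left modules.  The matrix of a
finite dimensional $K$-bimodule $Y$ is $(\dim_k e_iYe_j)$, and the
matrix of $\Gamma$ is the Cartan matrix $C$.

A triangular extension of $\Gamma$ is a $\Gamma$-bimodule
$E \supseteq \Gamma$ such that $E/\Gamma$ has a finite filtration with
quotients of the form $S_i \otimes_k e_j\Gamma$.  Let $U$ be the
matrix whose $(i,j)$ entry counts these quotients.

Let $R_E$ be the tensor ring of $E$ over $\Gamma$, modulo the relation
which identifies $1 \in E$ with the unit.  A left $R_E$-module is thus
a left $\Gamma$-module $M$, of any dimension, with a $\Gamma$-linear
map $\mu : E \otimes_{\Gamma} M \rightarrow M$ extending the identity
of $M$.
\hfill $\Box$
\end{Definition}

\begin{Theorem}
\label{thm:main2}
If $\Gamma$ has finite global dimension, then it has a triangular
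extension $E$ with the following properties.
\begin{enumerate}

  \item  $R_E$ is Morita equivalent to the path algebra of a finite
         quiver with $n$ vertices, whose matrix $W$ satisfies
\[
  1 - W = (1-U)\,C^{\mathsf T}.
\]

  \item  $\det(1-U) \neq 0$.

\end{enumerate}
In particular, $\det C = 1$ if and only if $\det(1-U) = \det(1-W)$.
\end{Theorem}

\begin{proof}
Set $I = \Hom_k(\Gamma,k)$.  Identify $K$ with the functionals which
vanish on $J$, and let $\epsilon : I \rightarrow K$ be given by
restriction to $K$.  The functor $I \otimes_K -$ is right-adjoint to
restriction from $\Gamma$ to $K$, with counit $\epsilon \otimes 1$ and
unit $\iota_M : M \rightarrow I \otimes_K M$.  In particular,
$\iota_{\Gamma}$ makes $\Gamma$ a sub-bimodule of
$B = I \otimes_K \Gamma$.  It is split by $\epsilon \otimes 1$ as a
map of right modules, so $B/\Gamma$ is a projective right module.

\medskip
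\noindent
{\em Construction of $E$.}  Form bimodules
$\Gamma = G_0 \subseteq G_1 \subseteq \cdots$ by letting $G_{r+1}$ be
the extension of $G_r$ defined by bases of all the spaces
\[
  \Ext^1_{\Gamma^e}(S_i \otimes_k e_j\Gamma, G_r)
  \cong \Ext^1_{\Gamma}(S_i, G_r e_j),
\]
where $\Gamma^e = \Gamma \otimes_k \Gamma^{\opp}$.  Each $G_r$ is a
triangular extension.  The union $G$ is projective as a right module,
and it is injective as a left module because
$\Ext^1_{\Gamma}(S_i,G) = 0$ for each $i$.  If $M$ is a finite
dimensional left module, then a finite projective resolution of $M$
gives a finite left resolution of $G \otimes_{\Gamma} M$ by injective
modules, so $G \otimes_{\Gamma} M$ is injective.

The bimodules $GJ^m/GJ^{m+1} \cong G \otimes_{\Gamma} (J^m/J^{m+1})$
are hence direct sums of bimodules $Ie_i \otimes_k S'$ with $S'$ a
simple right module.  Since
\[
  \Ext^1_{\Gamma^e}(B/\Gamma, Ie_i \otimes_k S')
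  \cong \Ext^1_{\Gamma^{\opp}}(e_i(B/\Gamma), S') = 0,
\]
it follows that $\Ext^1_{\Gamma^e}(B/\Gamma,G) = 0$.  So the inclusion
of $\Gamma$ extends to a bimodule map $B \rightarrow G$, and its image
lies in some $G_r$.

Let $K \otimes_K \Gamma$ have left action through $\Gamma/J$, and set
\[
  E = G_r \oplus \big( I \otimes_K (B/\Gamma) \big)
      \oplus (K \otimes_K \Gamma)^{\oplus q}.
\]
This is a triangular extension.  The last summand adds $q$ times the
identity to $U$, so (2) holds for large $q$.  Let
$\sigma : B \rightarrow E$ have as components the map just
constructed, the projection to $B/\Gamma$ followed by
$\iota_{B/\Gamma}$, and zero.  Then $\sigma$ extends the inclusion of
$\Gamma$.  It is a split monomorphism of right modules, because this
holds for $\Gamma \rightarrow G_r$ and for $\iota_{B/\Gamma}$.

\medskip
\noindent
{\em Construction of the quiver.}  The $K$-bimodule
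$Y = E \otimes_{\Gamma} I$ has matrix $(1+U)C^{\mathsf T}$, and
$\sigma$ embeds $B \otimes_{\Gamma} I = I \otimes_K I$ into it.
Consider the two maps $I \rightarrow I \otimes_K I$ given by
$\alpha = \iota_I$ and $\beta(x) = 1 \otimes x$.  They agree on $K$,
and
\[
  (\epsilon \otimes 1)\alpha = (1 \otimes \epsilon)\alpha
  = (\epsilon \otimes 1)\beta = \operatorname{id},
  \qquad
  (1 \otimes \epsilon)\beta = \epsilon.
\]
So both are injective, and $\alpha(x) = \beta(x')$ implies
$x = x' \in K$.  Hence $Y_0 = \alpha(I) + \beta(I)$ has matrix
$2C^{\mathsf T} - 1$, and there is a unique
$\psi_0 : Y_0 \rightarrow K$ with
$\psi_0\alpha = \psi_0\beta = \epsilon$.  A $K$-bimodule complement
$Y_1$ of $Y_0$ in $Y$ has matrix
\[
  W = (1+U)C^{\mathsf T} - 2C^{\mathsf T} + 1
    = 1 - (1-U)C^{\mathsf T}.
\]

\medskip
\noindent
{\em The Morita equivalence.}  Let $(M,\mu)$ be an $R_E$-module.  The
composition
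\[
  \rho : I \otimes_K M = B \otimes_{\Gamma} M
  \stackrel{\sigma \otimes 1}{\longrightarrow} E \otimes_{\Gamma} M
  \stackrel{\mu}{\longrightarrow} M
\]
is a retraction of $\iota_M$, so $M$ is injective over $\Gamma$.  The
formula $\pi(x) = \rho(1 \otimes x)$ defines a $K$-linear projection
of $M$ onto $M_0 = \soc M$, since $1 \otimes x$ is killed by $J$ and
equals $\iota_M(x)$ for $x$ in $M_0$.  The adjoint
$M \rightarrow I \otimes_K M_0$ of $\pi$ is a map of injective modules
which is bijective on socles, so it is an isomorphism.  It is natural
for maps of $R_E$-modules, and it turns $\pi$ into
$\epsilon \otimes 1$.

So $R_E$-modules can be taken to have the form $I \otimes_K M_0$ with
$\pi = \epsilon \otimes 1$, and their homomorphisms then have the form
$1 \otimes g$ with $g$ linear over $K$.  By adjointness, $\mu$ is the
same as a $K$-linear map $\psi : Y \otimes_K M_0 \rightarrow M_0$.
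The condition that $\mu$ extends the identity reads
$\psi(\alpha \otimes 1) = \epsilon \otimes 1$, and the condition on
$\pi$ reads $\psi(\beta \otimes 1) = \epsilon \otimes 1$.  Together
they say exactly that $\psi$ extends $\psi_0 \otimes 1$.

What remains is an arbitrary $K$-linear map
$Y_1 \otimes_K M_0 \rightarrow M_0$, and $1 \otimes g$ is
$R_E$-linear if and only if $g$ commutes with these maps.  This is the
module category of the tensor algebra of $Y_1$ over $K$, that is, of
the path algebra of a quiver with matrix $W$.
\end{proof}

\end{document}
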